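\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\h}{\hbar}
\newcommand{\eps}{\varepsilon}
\newcommand{\phy}{\varphi}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\point}[1]{\smallskip\noindent$\bullet$\ \emph{#1.}}

\title[The normal form in 2D magnetic wells]{A Short Proof of the
  Normal Form in 2D Magnetic Wells}
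\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Raymond and V\~u Ng\d{o}c
  that reduces the semiclassical magnetic Laplacian in the plane to a
  family of one dimensional operators, and of the resulting description
  of its eigenvalues modulo $O(\h^\infty)$. The operator is first glued
  to a Landau Hamiltonian. The normal form is then reached by an exactly
  unitary conjugation, and the spectra are compared without counting
  eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}

Let $\A:\R^2\to\R^2$ be a smooth vector potential, let
$B=\partial_1A_2-\partial_2A_1$, and let $\cH=(-i\h\nabla-\A)^2$. Where
$B$ does not vanish, a particle of low energy turns quickly around a
slowly moving center. Raymond and V\~u Ng\d{o}c \cite{RV} proved that the
two motions separate to all orders at the quantum level: up to a flat
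remainder, $\cH$ is conjugate to an operator that commutes with a
harmonic oscillator. They deduced a description of the eigenvalues of
size $O(\h)$, on all Landau levels at once. A related canonical form is
due to Ivrii \cite[Theorem 6.2.7]{Iv98}. The method has since been
extended to dimension three \cite{HKRV} and to manifolds \cite{Mo}.

The proof in \cite{RV}, whose plan is followed in \cite{Mo}, has three
parts. A symplectic map is built from the normal bundle of the
characteristic surface by Moser's argument, and is quantized with
control of the subprincipal symbol. A formal Birkhoff normal form is
then reordered in powers of the oscillator and realized by an operator
valued symbol. Finally the eigenfunctions of both operators are
microlocalized one by one, and their number is bounded by a
Lieb--Thirring inequality and a Weyl law. A second line of work
\cite{HK15,GRV,MRV} starts from an explicit change of variables. It
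treats the bottom of the spectrum by a Grushin reduction or by weighted
estimates, instead of building the full normal form.

We start from the same explicit change of variables, and we glue the
resulting operator to a Landau Hamiltonian. The glued operator is put in
normal form by a Fourier multiplier and two propagators, so that no
symplectic neighborhood theorem is needed. This conjugation is exactly
unitary, and its remainder is flat along the whole characteristic
surface. For this reason the spectral part reduces to two inductions of a
few lines each (Lemmas~\ref{lem:loc} and~\ref{lem:flat}). Both estimate
a whole spectral projection in operator norm, so its rank never has to
be estimated.

\subsection*{Setting}

We write $z_j=(x_j,\xi_j)$, $I=|z_1|^2$ and $m=1+I$. We denote by $\Op$
the semiclassical Weyl quantization, and by $S(m)$ the class of symbols
all of whose derivatives are $O(m)$. A symbol is \emph{classical} if it
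has an expansion $a\sim\sum\h^ja_j$ in its class. The oscillator
$\cI=\Op(I)$ has the Hermite eigenfunctions $h_n(x_1)$, $n\geq1$, with
eigenvalues $(2n-1)\h$. The dependence of operators on $\h$ is left
implicit, and $\h$ is always small.

Let $A=A_1dq_1+A_2dq_2$. An \emph{exact chart} on an open set $\Omega_0$
is a diffeomorphism $\phy$ from $\Omega_0$ onto an open subset of
$\R^2_{z_2}$ such that $A-\phy^*(\xi_2\,dx_2)$ is exact. If $B$ vanishes
nowhere, then
\begin{equation}\label{eq:chart}
  \phy(q)=\Big(q_2,\int_0^{q_1}B(t,q_2)\,dt\Big)
\end{equation}
is an exact chart on $\R^2$. Every simply connected domain on which
$B\neq0$ has one too: identify it with $\R^2$ by a diffeomorphism and
use the same formula for the $2$-form $dA$.

\subsection*{Main results}

The first statement is \cite[Theorem 1.6]{RV}. One clause of that theorem
needs a correction, which is explained in the comments below.

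\begin{theo}\label{theo:main}
  Let $\phy$ be an exact chart on $\Omega_0$, let $\Omega\Subset\Omega_0$
  be open, let $\Sigma_0=\{0\}\times\phy(\overline\Omega)$, and let
  $\delta>0$. There is a Fourier integral operator $U$ whose canonical
  transformation $\Phi$ satisfies $\Phi(0,\phy(q))=(q,\A(q))$ on
  $\overline\Omega$, such that $U^*U-\Id$ and $UU^*-\Id$ are
  pseudo-differential operators vanishing microlocally near $\Sigma_0$ and
  $\Phi(\Sigma_0)$ respectively, and
  \[
    U^*\cH U=\cN+R .
  \]
  Here $\cN$ and $R$ are classical in $S(m)$ and have the following
  properties.
  \begin{enumerate}
  \item\label{it:Q} $\cN=\cH^0+Q$ commutes with $\cI$, and
    $\cH^0=\Op(b(z_2)|z_1|^2)$. The function $b>0$ equals
    $|B|\circ\phy^{-1}$ near $\phy(\overline\Omega)$ and is constant
    outside a compact set. The symbol of $Q$ is compactly supported and is
    $O(\h^2+\h|z_1|^2+|z_1|^4)$, and $\|Qu\|\leq\delta\|\cH^0u\|$.
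  \item\label{it:F} $\cN=\cI F$ with $F=G+\h^2\cI^{-1}G'$, where $G$ and
    $G'$ are classical in $S(1)$ and commute with $\cI$.
  \item\label{it:n} For each $n$ we have
    $F(h_n\otimes u)=h_n\otimes F^{(n)}u$, where $F^{(n)}$ is a classical
    operator on $L^2(\R_{x_2})$, in $S(1)$, with principal symbol $b$.
  \item\label{it:R} Let $D$ be a classical operator with principal symbol
    $d_0=c(z_2)|z_1|^2+O(|z_1|^3)$, where $c\neq0$ on
    $\phy(\overline\Omega)$. For every $N\geq1$,
    \[
      R=S_ND^N+K+O(\h^\infty),
    \]
    where $S_N$ and $K$ are classical, $K$ does not depend on $N$, and the
    symbol of $K$ vanishes near $\Sigma_0$.
  \end{enumerate}
\end{theo}

Taking principal symbols gives the classical normal form
\cite[Theorem 1.1]{RV} near $\Sigma_0$. The second statement is
\cite[Theorem 1.5]{RV}. We denote by $\lambda_j(X)$ the $j$-th min-max
value of a self-adjoint operator $X\geq0$.

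\begin{theo}\label{theo:spec}
  Assume that $B>0$ on $\R^2$ and that $B(q)\geq\tilde C_1>0$ for
  $|q|\geq M_0$. Let $\phy$ be given by \eqref{eq:chart}, and let $\Omega$
  be an open disc containing $\{|q|\leq M_0\}$. Then $\cN$ can be chosen
  in Theorem~\ref{theo:main} so that, for every $C_1<\tilde C_1$, the
  spectra of $\cH$ and $\cN$ in $(-\infty,C_1\h]$ are discrete, and
  \[
    \lambda_j(\cH)-\lambda_j(\cN)=O(\h^\infty)
  \]
  uniformly over all $j$ for which one of the two values is at most
  $C_1\h$. If $B\circ\phy^{-1}$ is an elliptic symbol for some order
  function, the same holds with $b$ replaced by $B\circ\phy^{-1}$ in
  $\cH^0$.
\end{theo}

\point{Comments on the statements}
We refer to the arXiv version of \cite{RV}. There $F$ itself is said to be
classical. This is false in general: the term $\h^2\cI^{-1}G'$, whose
norm is $O(\h)$, cannot be removed (Remark~\ref{rem:F}). The corollaries
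in \cite{RV} use only the operators $F^{(n)}$ and are not affected.

The other differences make tacit assumptions explicit. Exactness of
$\phy$ says that $\Phi$ preserves action integrals, which is required in
order to quantize it. The construction in \cite{RV} uses compactly
supported symbols, so it too is microlocal near a compact piece of the
characteristic surface. Composing on the left with a cutoff in
$C_0^\infty(\R^2\times\phy(\Omega))$ makes our $K$ compactly supported
away from $z_1=0$, as stated there. Finally, \cite{RV} divides by $c$, and
applies G\aa{}rding's inequality and the Weyl law to $B\circ\phy^{-1}$.
With the truncated symbol $b$, no condition on the growth of $\A$ or $B$
is needed.

\point{Comments on the proof}
The operators $W$ and $\Lambda$ of Section~\ref{sec:glue} come from
\cite{HK15}, in the form given in \cite[Section 2]{GRV}. The flow of a
quadratic form with variable coefficients is used by Ivrii
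\cite[Section 3]{Iv05} for the same purpose as in
Section~\ref{sec:quad}. Lemma~\ref{lem:formal} is the usual Birkhoff
induction, with the grading of \cite{CV,RV}, and the division in
item~\eqref{it:R} is done as in \cite{RV}; both are proved again here.
Decay estimates for whole spectral projections appear in \cite{Gr}, and
the absorption in Lemma~\ref{lem:loc} is close to the Davis--Kahan
argument \cite{DK}. What we add is the gluing \eqref{eq:P}, the global
identity \eqref{eq:global} to which it leads, and the comparison of
spectra based on them.

\medskip
\noindent\emph{Organization of the paper.} Theorem~\ref{theo:main} is
proved in Section~\ref{sec:BNF} and Theorem~\ref{theo:spec} in
Section~\ref{sec:spec}.

\section{Magnetic Birkhoff normal form}\label{sec:BNF}

We use Borel's lemma and the basic Weyl calculus \cite{DS,Zw}, with Moyal
product $\star$. In particular, for $a\in S(1)$ one has
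$\|\Op(a)\|\leq C\sup|a|+O(\h^{1/2})$, and $\Op(a)\geq\inf a-O(\h)$ if
$a$ is real. An elliptic operator in $S(m)$ has an inverse in $S(1/m)$.

We also use Egorov's theorem (\cite[Chapter 11]{Zw},
\cite[Chapter IV]{Ro}) in the following form. Let $\tau$ be a real
classical symbol supported in a fixed compact set, and let $\phi^t$ be the
Hamiltonian flow of $\tau_0$. Then $e^{-it\Op(\tau)/\h}$ is a unitary
Fourier integral operator associated with $\phi^t$. If $a\in S(m)$ is
classical, then
\[
  e^{it\Op(\tau)/\h}\,\Op(a)\,e^{-it\Op(\tau)/\h}=\Op(a^{t\tau}),
\]
where $a^{t\tau}\in S(m)$ is classical, is smooth in $t$, and has
principal symbol $a_0\circ\phi^t$. Its microsupport is the preimage under
$\phi^t$ of that of $a$. If $\tau=\tau_0$ and $a_1=0$, then
$a^{t\tau}=a_0\circ\phi^t+O(\h^2)$.

\subsection{Gluing to a Landau Hamiltonian}\label{sec:glue}

Write $\phy=(y_2,y_1)$ and $\psi=(y_1,y_2)$. Then $A=y_1\,dy_2+df$ for
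some real function $f$, and $\det d\psi=B$. The map
\[
  Wu=e^{if/\h}|B|^{1/2}\,u\circ\psi
\]
is unitary from $L^2(\psi(\Omega_0))$ to $L^2(\Omega_0)$. Let
$\Pi_1=-i\h\partial_{y_1}$ and $\Pi_2=-i\h\partial_{y_2}-y_1$, with symbols
$\pi=(\eta_1,\eta_2-y_1)$. The chain rule gives
\begin{equation}\label{eq:chain}
  W^*(-i\h\partial_{q_k}-A_k)W
  =(\partial_{q_k}y_1)\Pi_1+(\partial_{q_k}y_2)\Pi_2
   -\tfrac{i\h}2\,\partial_{q_k}\log|B| .
\end{equation}
Fix $\beta>0$. Choose smooth real functions with
$\chi_0^2+\chi_\infty^2=1$ on $\R^2$, where
$\chi_0\in C_0^\infty(\psi(\Omega_0))$ equals $1$ near
$\psi(\overline\Omega)$. Define, on $L^2(\R^2)$,
\begin{equation}\label{eq:P}
  P=\chi_0\,W^*\cH W\,\chi_0
    +\beta\,\chi_\infty(\Pi_1^2+\Pi_2^2)\chi_\infty .
\end{equation}

By \eqref{eq:chain}, $P$ is a sum of four terms $Y^*Y$, where $Y$ has
Weyl symbol $v(y)\cdot\pi+i\h\rho(y)$ with $v$ and $\rho$ real. This symbol
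is affine in $\eta$, so the Moyal expansion of $Y^*Y$ stops at order two.
It equals $(v\cdot\pi)^2$ plus $\h^2$ times a function of $y$. Hence the
symbol of $P$ is
\begin{equation}\label{eq:symbol}
  \langle g(y)\pi,\pi\rangle+\h^2V(y),\qquad
  g=\chi_0^2\,(d\psi\,{}^td\psi)\circ\psi^{-1}+\beta\chi_\infty^2\,\Id .
\end{equation}
The matrix $g$ is positive definite, and $g-\beta\,\Id$ and $V$ have
compact support. Near $\psi(\overline\Omega)$ we have
$\det g=B^2\circ\psi^{-1}$.

The Fourier multiplier $\Lambda=e^{-i\Op(\xi_1\xi_2)/\h}$ has a quadratic
generator, so it acts exactly on Weyl symbols, through
$(y,\eta)=(x_1+\xi_2,x_2+\xi_1,\xi_1,\xi_2)$. The symbol $p$ of
$\Lambda^*P\Lambda$ is therefore \eqref{eq:symbol} evaluated at
\[
  y=(\xi_2+x_1,\;x_2+\xi_1),\qquad \pi=(\xi_1,-x_1).
\]
Thus $p=p_0+\h^2p_2\in S(m)$, and for some $c_0>0$,
\[
  p_0\geq c_0|z_1|^2,\qquad
  p_0=\langle\hat g(z_2)z_1,z_1\rangle+O(|z_1|^3),
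\]
where $\hat g(z_2)$ is $g(\xi_2,x_2)$ conjugated by a quarter turn. We set
$b=(\det\hat g)^{1/2}$, which equals $|B|\circ\phy^{-1}$ near
$\phy(\overline\Omega)$. For $z_2$ outside a compact set $Z$, we have
$b(z_2)=\beta$, and $p=\beta I$ near $(0,z_2)$.

\subsection{The quadratic term}\label{sec:quad}

Write $\hat g=b\,e^{2M}$. The matrix $M(z_2)=\frac12\log(\hat g/b)$ is
smooth, symmetric, traceless and supported in $Z$. Let $s$ be the function
\[
  \tfrac12M_{12}(z_2)(x_1^2-\xi_1^2)-M_{11}(z_2)\,x_1\xi_1
\]
multiplied by a cutoff in $z_1$ equal to $1$ near $0$. For small $z_1$ its
Hamilton equations read $\dot z_1=-M(z_2)z_1$ and
$\dot z_2=O(|z_1|^2)$. Its flow at time one is thus
$(e^{-M(z_2)}z_1,z_2)+O(|z_1|^2)$, and Egorov's theorem gives
\begin{equation}\label{eq:ps}
  p^s=b(z_2)I+O(|z_1|^3+\h^2).
\end{equation}

\subsection{The higher order terms}

\begin{notation}
  For a classical symbol $a$, let $[a]$ be its Taylor series in
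  $(z_1,\h)$, whose coefficients are smooth functions of $z_2$. We give
  degree $1$ to $x_1,\xi_1$ and degree $2$ to $\h$. Let $\cO_k$ be the
  space of real series with coefficients supported in $Z$ and with no term
  of degree less than $k$. A classical operator $\Op(a)$ in $S(m)$ is
  \emph{flat} if $[a]=0$, that is, if every $a_j$ vanishes to infinite
  order on $z_1=0$.
\end{notation}

The Moyal product acts on series, and $[a\star a']=[a]\star[a']$. Terms of
degrees $k$ and $l$ have a product of degree at least $k+l$. So for
$\tau\in\cO_k$ the derivation
$\cL_\tau a=\frac i\h(\tau\star a-a\star\tau)$ raises degrees by at least
$k-2$. By \eqref{eq:ps}, and since $s=0$ for $z_2\notin Z$, we have
$[p^s]\in bI+\cO_3$.

\begin{lem}\label{lem:formal}
  There are $\tau\in\cO_3$ and a series $\kappa\in\cO_4$ in powers of $I$
  and $\h$ such that $e^{\cL_\tau}[p^s]=bI+\kappa$.
\end{lem}

\begin{proof}
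  Let $k\geq3$, and suppose that the terms of degree less than $k$ in
  $e^{\cL_\tau}[p^s]$ are polynomials in $(I,\h)$. For $k=3$ this holds
  with $\tau=0$. If $\tau'\in\cO_k$ is homogeneous of degree $k$, then
  modulo $\cO_{k+1}$,
  \[
    e^{\cL_{\tau+\tau'}}[p^s]-e^{\cL_\tau}[p^s]
    \equiv\cL_{\tau'}(b\star I)
    \equiv2b\,(x_1\partial_{\xi_1}-\xi_1\partial_{x_1})\tau'.
  \]
  The last vector field multiplies $(x_1+i\xi_1)^j(x_1-i\xi_1)^l$ by
  $i(j-l)$. As $b>0$, a real $\tau'$ can be chosen to cancel all the terms
  of degree $k$ with $j\neq l$. Those that remain are polynomials in
  $(I,\h)$, and there are none when $k$ is odd. Induction on $k$ concludes
  the proof.
\end{proof}

By Borel's lemma, $\tau$ is the series of a real, compactly supported
classical symbol, which we also call $\tau$. For any classical $a$, the
Heisenberg equation gives $\partial_t[a^{t\tau}]=\cL_\tau[a^{t\tau}]$.
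Since $\cL_\tau$ raises degrees, this forces $[a^\tau]=e^{\cL_\tau}[a]$.

Next write $\kappa=I\kappa_1+\h^2\kappa_2$, where $\kappa_1$ has no
constant term. Choose smooth real functions $\sigma_1,\sigma_2$ of
$(I,\h,z_2)$, supported in $z_2\in Z$, with Taylor series
$\kappa_1,\kappa_2$. After multiplying them by a cutoff in $I$, we may
assume that they are supported in $|I|\leq\eps$ and that
$|\sigma_1|\leq C(I+\h)$, with $C$ independent of $\eps$. We set
\[
  \sigma=I\sigma_1+\h^2\sigma_2,\qquad Q=\Op(\sigma),\qquad
  \cN=\Op(bI)+Q .
\]
The Fourier integral operator
$T=\Lambda\,e^{-i\Op(s)/\h}e^{-i\Op(\tau)/\h}$ is unitary, and we have
proved that
\begin{equation}\label{eq:global}
  T^*PT=\cN+R^\flat,\qquad R^\flat\text{ flat}.
\end{equation}
The flows of $s$ and $\tau_0$ are the identity on $\{z_1=0\}$ and outside a
compact set. Hence the principal symbol of $T^*PT$ is still bounded below
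by a positive multiple of $|z_1|^2$. The same is true for $\cN$ if $\eps$
is small.

\subsection{Proof of Theorem~\ref{theo:main}}

Let $U=W\chi_0T$, with functions on $\Omega_0$ extended by zero. The
canonical transformation of $T$ sends $(0,\phy(q))$ to $y=\psi(q)$,
$\eta=(0,y_1)$. That of $W$ sends this point to the covector
$y_1\,dy_2+df=A$ at $q$. By \eqref{eq:P} and \eqref{eq:global},
\begin{gather*}
  UU^*=(\chi_0\circ\psi)^2,\qquad U^*U=\Id-T^*\chi_\infty^2T,\\
  U^*\cH U=\cN+R,\qquad
  R=R^\flat-\beta\,T^*\chi_\infty(\Pi_1^2+\Pi_2^2)\chi_\infty T .
\end{gather*}
By Egorov's theorem, the two terms containing $\chi_\infty$ are classical
and vanish microlocally near $\Sigma_0$.

\point{Items \eqref{it:Q} and \eqref{it:F}}
If a symbol $a$ depends on $z_1$ only through $I$, then
$I\star a=a\star I=Ia-\frac{\h^2}4\Delta_{z_1}a$. So $\cN$ commutes with
$\cI$, and $\cN=\cI G+\h^2G'$ with
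\[
  G=\Op(b+\sigma_1),\qquad
  G'=\Op\big(\sigma_2+\tfrac14\Delta_{z_1}\sigma_1\big).
\]
Since $\cI\geq\h$,
\[
  \|\cI^{-1}Q\|\leq\|\Op(\sigma_1)\|+\h\|G'\|\leq C\eps+O_\eps(\h^{1/2}).
\]
Let $b_0=\min b$. We may assume that $\delta\leq\frac12$, and we fix $\eps$
so that this norm is at most $\delta b_0/2$ for small $\h$. As
$\cH^0=\Op(b)\cI$ and $\Op(b)\geq b_0/2$, we get
$\|Qu\|\leq\delta\|\cH^0u\|$. We also get $F\geq b_0/4$, so that
$\cN\geq0$.

\point{Item \eqref{it:n}}
Let $w_n\in\mathcal S(\R^2)$ be the Wigner function of $h_n$ for $\h=1$.
The Weyl symbol of $F^{(n)}$ is
\[
  b(z_2)+\frac1{(2n-1)\h}\int_{\R^2}\sigma(\h|z_1|^2,\h,z_2)\,
  w_n(z_1)\,dz_1 .
\]
The integral is smooth in $(\h,z_2)$ up to $\h=0$, is supported in
$z_2\in Z$, and is $O(\h^2)$. This proves the claim.

\point{Item \eqref{it:R}}
Write $R=\Op(r)$. Choose $\theta\in C_0^\infty(\R^4)$ equal to $1$ near
$\Sigma_0$, and supported in an open set where $R=R^\flat$ microlocally
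and $|d_0|\geq c_1|z_1|^2$ with $c_1>0$. Let $K=\Op((1-\theta)r)$. Suppose
that $\Op(a)$ is flat and that all the $a_j$ are supported in
$\operatorname{supp}\theta$. Then $a_0/d_0^N$ is smooth and vanishes to
infinite order on $z_1=0$, so that
\begin{equation}\label{eq:div}
  \Op(a)=\Op(a_0/d_0^N)\,D^N+\h\,\Op(a'),
\end{equation}
where $a'$ has the same two properties as $a$. We iterate from
$a=\theta r$, and define $S_N$ as a Borel sum of the successive quotients.
\qed

\begin{rem}\label{rem:F}
  We explain why $F$ cannot be classical in general; this is not used
  elsewhere. Let $B>0$ have a non-degenerate minimum at $q_0\in\Omega$,
  and put $\nu=2n-1$. If $F$ were classical and commuted with $\cI$,
  integration against $w_n$ would give $F^{(n)}$ the symbol
  $b+\h(\nu\alpha+\alpha')+O(\h^2)$, with $\alpha,\alpha'$ independent of
  $n$. For each $n$, \cite[Theorem 2.1]{HK11} provides quasimodes of $\cH$
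  with error $O(\h^{5/2})$ and energy
  \[
    \h\nu B(q_0)+\h^2\big(\omega\nu+\gamma(\nu^2+1)\big),\qquad
    \omega=\frac{\sqrt{\det B''(q_0)}}{2B(q_0)},\quad
    \gamma=\frac{\Delta B(q_0)}{8B(q_0)} .
  \]
  They concentrate at $(q_0,\A(q_0))$ on the scale $\h^{1/2}$, so $R$ is
  negligible on their images under $U^*$. Projecting these images on $h_n$
  gives quasimodes of $\h\nu F^{(n)}$. The harmonic approximation of
  $F^{(n)}$ at $\phy(q_0)$ then yields integers $j_n$ with
  \[
    \omega+\gamma(\nu+1/\nu)=(2j_n-1)\omega+(\nu\alpha+\alpha')(\phy(q_0)).
  \]
  Since $\gamma>0$, the second differences of $(j_n)$ would be non-zero
  integers tending to $0$, which is impossible.
\end{rem}

\section{Spectral theory}\label{sec:spec}

We now make the assumptions of Theorem~\ref{theo:spec}, and take
$\beta=\tilde C_1$. Since $\inf B>0$, $\psi$ is a diffeomorphism of
$\R^2$ and $W$ is unitary on $L^2(\R^2)$. Let $C_2\in(0,\tilde C_1)$ be
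arbitrary. For $X\geq0$ we denote by $E_X$ the spectral projection of $X$
on $[0,C_2\h]$.

\subsection{Two estimates on spectral projections}

Let $\Gamma=\psi(\{|q|\leq M_0\})$. Let $\Theta$ be the set of smooth real
functions on $\R^2$ that vanish near $\Gamma$ and are constant outside a
compact set.

\begin{lem}\label{lem:loc}
  If $X=W^*\cH W$ or $X=P$, then $\|\theta E_X\|=O(\h^\infty)$ for every
  $\theta\in\Theta$.
\end{lem}

\begin{proof}
  We have $\cH\geq\h B$, because $\cH-\h B=L^*L$ with
  $L=(-i\h\partial_1-A_1)+i(-i\h\partial_2-A_2)$. Likewise
  $\Pi_1^2+\Pi_2^2\geq\h$. In both cases, therefore, $X\geq\tilde C_1\h$ on
  functions that vanish near $\Gamma$. Let $g_X$ be the matrix of the
  second order coefficients of $X$. Computing $[\theta,[\theta,X]]$ gives
  the usual identity of quadratic forms
  \begin{equation}\label{eq:IMS}
    \langle X\theta u,\theta u\rangle
    =\operatorname{Re}\langle\theta Xu,\theta u\rangle
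     +\h^2\int\langle g_X\nabla\theta,\nabla\theta\rangle|u|^2\,dy .
  \end{equation}
  Let $u$ be a unit vector in the range of $E_X$. Then $Xu$ lies in the
  same range, so $\|\theta Xu\|\leq C_2\h\|\theta E_X\|$. If
  $\tilde\theta\in\Theta$ equals $1$ on the support of $\nabla\theta$, we
  obtain
  \[
    \tilde C_1\h\|\theta u\|^2
    \leq C_2\h\|\theta E_X\|^2+C\h^2\|\tilde\theta E_X\|^2 .
  \]
  Taking the supremum over $u$ gives
  $(\tilde C_1-C_2)\|\theta E_X\|^2\leq C\h\|\tilde\theta E_X\|^2$. So a
  bound $O(\h^{k/2})$ valid for every element of $\Theta$ improves to
  $O(\h^{(k+1)/2})$. The case $k=0$ is trivial.
\end{proof}

\begin{lem}\label{lem:flat}
  If $D=T^*PT$ or $D=\cN$, then $\|\Op(a)E_D\|=O(\h^\infty)$ for every
  flat operator $\Op(a)$.
\end{lem}

\begin{proof}
  We have $d_0\geq c_1|z_1|^2$ on $\R^4$ for some $c_1>0$. Thus $D+1$ is
  elliptic in $S(m)$, and $\|\Op(a)E_D\|\leq C\|(D+1)E_D\|=O(1)$. By
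  Taylor's formula, $a_0/d_0$ belongs to $S(1)$ and vanishes to infinite
  order on $z_1=0$. So \eqref{eq:div} holds with $N=1$ and with $\Op(a')$
  flat. Since $D$ commutes with $E_D$,
  \[
    \|\Op(a)E_D\|\leq C_2\h\,\|\Op(a_0/d_0)E_D\|+\h\,\|\Op(a')E_D\| .
  \]
  Hence a bound $O(\h^k)$ valid for every flat operator improves to
  $O(\h^{k+1})$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:spec}}

Write $X\approx X'$ if, for every $C_1<\tilde C_1$, we have
$\lambda_j(X)-\lambda_j(X')=O(\h^\infty)$ uniformly over all $j$ for which
one of the two values is at most $C_1\h$. This relation is transitive.
Suppose that a linear map $J$ satisfies, uniformly for unit vectors $u$ in
the range of $E_X$,
\begin{equation}\label{eq:test}
  \|Ju\|=1+O(\h^\infty),\qquad
  \langle X'Ju,Ju\rangle=\langle Xu,u\rangle+O(\h^\infty).
\end{equation}
The min-max principle then gives
$\lambda_j(X')\leq\lambda_j(X)+O(\h^\infty)$ whenever
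$\lambda_j(X)<C_2\h$. To prove $X\approx X'$, it is thus enough to check
\eqref{eq:test} for every $C_2<\tilde C_1$ and for both orderings of the
pair.

\point{From $\cH$ to $P$}
Let $J$ be the multiplication by a real function
$\zeta\in C_0^\infty(\psi(\Omega))$ equal to $1$ near $\Gamma$. The
operators $W^*\cH W$ and $P$ coincide on $\psi(\Omega)$, so
$\langle X'\zeta u,\zeta u\rangle=\langle X\zeta u,\zeta u\rangle$. We
apply \eqref{eq:IMS} to $\zeta$, and Lemma~\ref{lem:loc} to $1-\zeta^2$ and
to $\partial_k\zeta$. This gives \eqref{eq:test}, and so $\cH\approx P$.
Moreover $\zeta E_X$ is compact by Rellich's theorem, and
$\|E_X-\zeta E_X\|<1$. Hence $E_X$ has finite rank, and the spectrum of
$\cH$ below $C_2\h$ is discrete.

\point{From $P$ to $\cN$}
By ellipticity, $T^*PT$ and $\cN$ are both self-adjoint on the domain of
$\cI$. By \eqref{eq:global} and Lemma~\ref{lem:flat}, they satisfy
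\eqref{eq:test} with $J=\Id$. Therefore $\cH\approx P\approx\cN$. In
particular, for every $C<\tilde C_1$, only finitely many min-max values of
$\cN$ lie below $C\h$, so its spectrum there is discrete.

\point{The untruncated symbol}
Assume that $b^\sharp=B\circ\phy^{-1}$ is an elliptic symbol, and let
$\cN^\sharp=\Op(b^\sharp)\cI+Q$. The functions $b$ and $b^\sharp$ agree on
$\phy(\Omega)$. Both are at least $\tilde C_1$ outside
$\Gamma'=\phy(\{|q|\leq M_0\})$; for $b$ this follows from
\eqref{eq:symbol} and the concavity of $\det^{1/2}$. Each of $\cN$ and
$\cN^\sharp$ is a direct sum of operators $(2n-1)\h Y_n$, where
$Y_n\geq b_0/4$ is classical with principal symbol $b$ or $b^\sharp$. Only
a fixed finite set of $n$ contributes below $C_2\h$.

Let $\chi\in C_0^\infty((-\infty,\tilde C_1))$ equal $1$ on $[0,C_2]$. By
the functional calculus \cite[Chapter 8]{DS}, $\chi(Y_n)$ is classical,
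with all its coefficients supported where the principal symbol of $Y_n$
lies in $\operatorname{supp}\chi$, hence in $\Gamma'$. Let $J$ quantize a
real function in $C_0^\infty(\phy(\Omega))$ equal to $1$ near $\Gamma'$.
Then $Y_nJ$ is uniformly bounded, while $(\Id-J)\chi(Y_n)$ and
$\Op(b^\sharp-b)J$ are $O(\h^\infty)$ in norm. This gives \eqref{eq:test},
and so $\cN\approx\cN^\sharp$.
\qed

\end{document}
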